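\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\begin{center}
{\LARGE\bf Exceptional denominators of Klein hypersurfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pastrana and Villaflor showed that the exceptional Hodge characters on Klein varieties of a given dimension have only finitely many denominators. We give a short proof, obtained by expanding one vanishing product and applying the orthogonality of characters. It also gives an explicit bound, and recovers their criterion for the absence of exceptional characters.
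\end{abstract}

\section*{Introduction}

By the work of Shioda \cite{Shi79}, the primitive Hodge cycles of the Fermat variety of degree $k$ and even dimension $n$ are described by a set $\fB^n_k$ of $(n+2)$-tuples of non-zero residues modulo $k$. Linear cycles account for the subset $\fD^n_k$ of tuples whose entries split into pairs $(a,-a)$. Pastrana and Villaflor \cite{PV26} carried this description over to the Klein varieties
$$
Y^n_m=\{y_0^{m-1}y_1+y_1^{m-1}y_2+\cdots+y_{n+1}^{m-1}y_0=0\}\subseteq\P^{n+1}.
$$
To recall their definitions, let $n\ge2$ be even, let $m\ge 3$, and put
$$
N:=n+2,\qquad q:=1-m,\qquad d:=\frac{q^N-1}{m}=-(1+q+\cdots+q^{N-1}).
$$
For $0\neq i\in\Z/d$, let $\alpha(i)=(a_0,\ldots,a_{N-1})\in\{1,\ldots,m-1\}^N$ be the tuple with $\sum_ja_jq^j\equiv mi \pmod{md}$, and write $|\alpha(i)|:=\frac1m\sum_ja_j$. Let $A$ be the matrix whose rows are the exponents of the monomials above. Its adjugate $B=md\,A^{-1}$ defines a rational covering of $Y^n_m$ by the Fermat variety of degree $md$. Set
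\begin{align*}
\fB^n_m(\cK)&:=\{0\ne i\in\Z/d:\ |\alpha(ti)|=N/2\ \text{ for all }t\in(\Z/d)^\times\},\\
\fD^n_m(\cK)&:=\{i\in\fB^n_m(\cK):\ \alpha(i)\cdot B\in\fD^n_{md}\},\\
\cE^n_m(\cK)&:=\{e\mid d:\ d/e\in\fB^n_m(\cK)\setminus\fD^n_m(\cK)\}.
\end{align*}
Apart from the span of two linear cycles, the primitive Hodge cycles of $Y^n_m$ are indexed by $\fB^n_m(\cK)$, and those indexed by $\fD^n_m(\cK)$ are algebraic \cite[\S\S1--2]{PV26}. So the Hodge conjecture for $Y^n_m$ is a question about the elements of $\cE^n_m(\cK)$, the \textit{exceptional denominators}. Our purpose is to simplify the proof of the following result.

\begin{thm}[{\cite[Theorem 0.2]{PV26}}]\label{thmA}
The set $\cE^n(\cK):=\bigcup_{m}\cE^n_m(\cK)$ is finite. There are subsets $S_e\subseteq\Z/e$, for $e\in\cE^n(\cK)$, such that
$$
\cE^n_m(\cK)=\{e\in\cE^n(\cK):[m]_e\in S_e\}\qquad\text{for all }m.
$$
Hence $\cE^n_m(\cK)$ depends only on $m$ modulo $\lcm(\cE^n(\cK))$.
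\end{thm}

In \cite{PV26} the last modulus is misprinted as a gcd (see Remark \ref{rmk:gcd}). We prove the finiteness in an explicit form. Let $\Delta$ be the product of all primes $p$ with $p-1\mid n+2$.

\begin{thm}\label{thmB}
Let $e\in\cE^n(\cK)$ and $R:=\gcd(e,\Delta)$. Then $R>1$, and every prime power dividing $e$ divides $M^{n+2}-1$ for some integer $M$ with $2\le M\le 2R$.
\end{thm}

Since the elements of $\cE^n_m(\cK)$ divide $d$, the inequality $R>1$ gives at once the criterion behind the infinite families of cases of the Hodge conjecture in \cite{PV26}.

\begin{cor}[{\cite[Theorem 0.3]{PV26}}]\label{corC}
If $\gcd(d,\Delta)=1$, then $\fB^n_m(\cK)=\fD^n_m(\cK)$.
\end{cor}

The finiteness in Theorem \ref{thmA} can also be deduced from an earlier theorem of Aoki on pure Gauss sums \cite{Aok04}. We do not use that theorem, and our argument reproves it (Remark \ref{rmk:gauss}). According to the account in \cite[\S1]{Mom20}, Aoki's proof studies when no primitive odd character is trivial on a given cyclic subgroup. The proof in \cite[Theorem 3.3]{PV26} takes an odd character of maximal conductor, follows the conductor under twists at one prime, covers the group of twists by cosets, and extracts a bound from the sizes of these cosets. It needs a separate valuation lemma at the prime $2$. Pomerance and Ulmer \cite[Theorem 3.1]{PU13} had used a similar scheme of twisting and counting for balanced subgroups, and Momihara \cite[\S4]{Mom20} a pigeonhole version of it for Gauss sums with a power in a quadratic field. Counting the odd characters with vanishing Bernoulli number goes back at least to Koblitz and Rohrlich \cite{KR78}.

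From these works we keep the starting point, which is Aoki's criterion (Lemma \ref{lem:aoki}, proved below), and the special role of the primes with $p-1\mid N$. We replace the construction of a well-ramified character and the counting by a single identity, \eqref{eq:key}. It produces a congruence $u^N\equiv 1\pmod e$ from which the bound is read off. The device of expanding a vanishing product to find a trivial subproduct is borrowed from zero-sum theory, where it is due to Olson \cite{Ols69} and to van Emde Boas and Kruyswijk (see the proof of \cite[Theorem 1.1]{AGP94}). Our contribution is its use in this problem, with a suitable choice of factors. The only non-elementary input is the classical formula for $L(0,\chi)$, with its non-vanishing for odd primitive $\chi$.

There are two sections. Section \ref{sec1} rewrites the definition of $\cE^n_m(\cK)$ as three conditions modulo $e$, and Section \ref{sec2} proves both theorems. No result of \cite{PV26} is used in the proofs.

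\section{Hodge characters and the test vector}
\label{sec1}

We begin by expressing the definitions in terms of the test vector $(1,q,\ldots,q^{N-1})$. This reduction is \cite[Proposition 2.2]{PV26}, and we verify it by a direct computation. We write $\{x\}$ for the fractional part of a real number $x$.

\begin{prop}\label{prop:test}
A positive integer $e$ belongs to $\cE^n_m(\cK)$ if and only if
\begin{itemize}
\item[(i)] $1+q+\cdots+q^{N-1}\equiv0\pmod e$, and hence $q^N\equiv 1\pmod e$;
\item[(ii)] $\sum_{j=0}^{N-1}\{tq^j/e\}=N/2$ for all $t\in(\Z/e)^\times$;
\item[(iii)] $-1\notin\langle q\rangle\subseteq(\Z/e)^\times$.
\end{itemize}
\end{prop}

\begin{proof}
Distinct tuples in $\{1,\ldots,m-1\}^N$ give distinct integers $\sum_ja_jq^j$, as the digits $a_j$ are recovered successively modulo $m-1$. These integers lie in $[-md,0]$, the endpoints coming from the two tuples that alternate between $1$ and $m-1$. So for $0<i<d$ at most one tuple satisfies the congruence defining $\alpha(i)$. To exhibit it, put
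$$
b_j:=\{-iq^{N-1-j}/d\}\in(0,1)\qquad(-1\le j\le N-1),
$$
so that $b_{-1}=b_{N-1}=1-i/d$. For $0\le j\le N-1$, the number
$$
a_j:=b_{j-1}-qb_j=b_{j-1}+(m-1)b_j
$$
is an integer strictly between $0$ and $m$. The sum $\sum_ja_jq^j$ telescopes to $(1-q^N)(1-i/d)=mi-md$. Therefore $\alpha(i)=(a_j)=b\cdot A$ with $b=(b_0,\ldots,b_{N-1})$, and
\begin{equation}\label{eq:alpha}
|\alpha(i)|=b_0+\cdots+b_{N-1},\qquad \alpha(i)\cdot B=md\cdot b.
\end{equation}

Condition (i) says that $e\mid d$. Assume this, and assume $e>1$, since $e=1$ is not exceptional and fails (iii). Apply \eqref{eq:alpha} to $i\equiv td/e$. As $(\Z/d)^\times\to(\Z/e)^\times$ is onto, $d/e\in\fB^n_m(\cK)$ is equivalent to (ii).

Also by \eqref{eq:alpha}, $\alpha(d/e)\cdot B\in\fD^n_{md}$ if and only if the list $1,q,\ldots,q^{N-1}$ splits into opposite pairs modulo $e$. If it does, the partner of $1$ shows that $-1\in\langle q\rangle$. Conversely, suppose $-1\in\langle q\rangle$. The list contains every element of $\langle q\rangle$ equally often, so for $e>2$ we can pair each $x$ with $-x\neq x$. For $e=2$ any pairing of the $N$ entries will do.
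\end{proof}

\begin{rmk}\label{rmk:gcd}
The proposition gives $20\in\cE^2_4(\cK)$ and $30\in\cE^2_8(\cK)$, so $\gcd(\cE^2(\cK))$ divides $10$. But $20\notin\cE^2_{14}(\cK)$, because the test vector $(1,7,9,3)$ fails (ii). Thus the lcm in Theorem \ref{thmA} cannot be replaced by the gcd.
\end{rmk}

\section{Exceptional denominators}
\label{sec2}

We now fix $e\in\cE^n_m(\cK)$ and put $G:=(\Z/e)^\times$. For a prime $p\mid e$, let $e_p$ be the largest divisor of $e$ prime to $p$.

Let $\chi$ be an odd character of $G$, that is, $\chi(-1)=-1$. Let $\chi^*$ be the primitive Dirichlet character inducing it, so $\chi^*(p)=0$ when $p$ divides the conductor. We use the classical facts
\begin{equation}\label{eq:L}
\sum_{t\in G}\chi(t)\Big\{\frac te\Big\}=-L(0,\chi^*)\prod_{p\mid e}\big(1-\chi^*(p)\big),\qquad L(0,\chi^*)\neq0.
\end{equation}
Both sides of the equality are $-L(0,\chi)$, and the non-vanishing is Dirichlet's theorem $L(1,\overline{\chi^*})\ne0$ combined with the functional equation \cite[Chapters 6, 7 and 12]{Apo76}. They yield the half of Aoki's criterion that we need (cf.\ \cite[Proposition 2.2]{Aok83} and \cite{Aok04}).

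\begin{lemma}\label{lem:aoki}
If $\chi$ is an odd character of $G$ with $\chi(q)=1$, then $\chi^*(p)=1$ for some prime $p\mid e$.
\end{lemma}

\begin{proof}
Multiply (ii) by $\chi(t)$ and sum over $t\in G$. Since $\chi(q)=1$ and $\chi\neq1$, we get $N\sum_t\chi(t)\{t/e\}=0$. Now apply \eqref{eq:L}.
\end{proof}

The next statement is the key step.

\begin{prop}\label{prop:key}
For each prime $p\mid e$, let $u_p\in G$ be congruent to $1$ or to $p$ modulo $e_p$. Then for some non-empty set $T$ of primes dividing $e$, the product $u_T:=\prod_{p\in T}u_p$ satisfies $u_T^N=1$.
\end{prop}

\begin{proof}
Let $H:=\langle-1,q\rangle\subseteq G$. By (iii) there is an odd character $\chi$ with $\chi(q)=1$. For each character $\psi$ of $G/H$, Lemma \ref{lem:aoki} gives a prime $p\mid e$ with $(\chi\psi)^*(p)=1$. The conductor of $\chi\psi$ is then prime to $p$, so it divides $e_p$, and hence $\chi\psi(u_p)=1$. Summing over $\psi$, expanding, and using orthogonality on $G/H$, we obtain
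\begin{equation}\label{eq:key}
0=\sum_{\psi}\prod_{p\mid e}\big(1-\chi\psi(u_p)\big)=[G:H]\sum_{T:\ u_T\in H}(-1)^{|T|}\chi(u_T).
\end{equation}
The empty set contributes $1$ to the last sum, so $u_T\in H$ for some $T\neq\varnothing$. Then $u_T^N=1$, because $(-1)^N=q^N=1$ in $G$.
\end{proof}

It remains to choose the $u_p$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $(x,y)_p$ for the class modulo $e$ which is $x$ modulo the prime power $e/e_p$ and $y$ modulo $e_p$. For $p\mid e$, let $g_p$ be a primitive root modulo $p$ and take
$$
u_p:=(1,p)_p\quad\text{if }p\mid R,\qquad\qquad u_p:=(g_p,1)_p\quad\text{if }p\nmid R.
$$
A non-empty product of units of the second kind, for distinct primes, never has $N$-th power $1$. Indeed, modulo any of these primes $p$ it equals $g_p$, and $p-1\nmid N$. So Proposition \ref{prop:key} forces $R>1$.

Now let $\ell^k>1$ be a prime power dividing $e$. Keep the $u_p$ for $p\ne\ell$, but replace $u_\ell$ by $(r,1)_\ell$, where $r=2$ if $\ell$ is odd and $r=3$ if $\ell=2$. By the same observation, the set $T$ given by Proposition \ref{prop:key} contains $\ell$ or a prime factor of $R$. Modulo $\ell^k$ we have
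$$
u_p\equiv\begin{cases} r&\text{if }p=\ell,\\ p&\text{if }p\neq\ell\text{ and }p\mid R,\\ 1&\text{otherwise.}\end{cases}
$$
Let $M$ be the product of these integers over $p\in T$. Then $M\ge2$ and $M^N\equiv u_T^N\equiv1\pmod{\ell^k}$. If $\ell$ is odd, then $M\le2R$. If $\ell=2$, then $R$ is even and $M\le 3R/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{thmB}, every $e\in\cE^n(\cK)$ divides the positive integer
$$
\prod_{M=2}^{2\Delta}\big(M^{n+2}-1\big),
$$
which depends only on $n$. So $\cE^n(\cK)$ is finite. Conditions (i)--(iii) of Proposition \ref{prop:test} involve $m$ only through $q=1-m$ modulo $e$, and we take for $S_e$ the set of classes $[m]_e$ satisfying them.
\end{proof}

\begin{rmk}
The prime powers dividing an exceptional denominator are thus smaller than $(2\Delta)^N$. The corresponding uniform bound read off from \cite[Theorem 3.3]{PV26} is $(P^{2s})^N$, where $\Delta$ has $s$ prime factors and $P$ is the largest. For $n=4$ the two bases are $84$ and $7^6$. The auxiliary quotient groups and the counting inequality of that theorem are not needed here.
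\end{rmk}

\begin{rmk}\label{rmk:gauss}
The proof of Theorem \ref{thmB} used only that $N$ is even, that $q^N\equiv1\pmod e$, and conditions (ii) and (iii). Take instead for $q$ a prime of order $f$ modulo $e$, and $N=\lcm(2,f)$. By Stickelberger's theorem, (ii) says that the Gauss sums of order $e$ over $\mathbb{F}_{q^f}$ are pure \cite[Lemma 3.1]{Mom20}, while (iii) says that they are not semi-primitive. Hence $e$ is bounded in terms of $f$, which is Aoki's finiteness theorem \cite{Aok04} as stated in \cite[Theorem 1.5]{Mom20}.
\end{rmk}

\end{document}
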